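\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathrm X}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\dd}{\mathrm d}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\HN}{\mathcal H^N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\diam}{diam}

\title{Almost rigidity of the flat torus among $\RCD(K,N)$ spaces:\\ optimal threshold and optimal rate}
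\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $\RCD(-\kappa,N)$ space of unit diameter whose first de Rham cohomology group has dimension $N$. We prove that if $\kappa\le c\log(2N)/N$, then the space is bi-H\"older homeomorphic to a flat torus, by a map which distorts distance and measure by at most $C_N\kappa$.

The linear rate is optimal. So is the threshold, up to the absolute constant $c$, even among smooth manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}
Using the cohomology groups $H^k_{\rm dR}$ of \cite{Gig}, Gigli and Rigoni extended Bochner's characterization of flat tori to the synthetic setting:

\begin{theorem}[\cite{GR}]\label{GR}
An $\RCD(0,N)$ space with $\dim H^1_{\rm dR}=N$ is isomorphic to a flat $N$-dimensional torus.
\end{theorem}

They suggested that a corresponding almost rigidity statement should hold. For the topological Betti number $b_1$, whose rigid case is treated in \cite{MW}, the following is now known.

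\begin{theorem}[\cite{MMP}, \cite{ZZ}]\label{old}
For every $N\in\mathbb N$ there is $\eps(N)>0$ such that a compact $\RCD(-\kappa,N)$ space with $\kappa\diam^2\le\eps(N)$ has $b_1\le N$. If equality holds, the space is bi-H\"older homeomorphic to a flat torus.
\end{theorem}

For manifolds, the inequality is due to Gromov and Gallot \cite{Gro}, \cite{Gal}, and the equality case to Colding and Cheeger--Colding \cite{Col}, \cite{CC}. An approach through the Albanese map is in \cite{CMT}. These proofs of the equality case determine neither the size of $\eps(N)$ nor the rate at which the space approaches a torus. We settle both questions, under the hypothesis on $H^1_{\rm dR}$ of Theorem \ref{GR}.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$, and constants $c_N,C_N>0$ depending only on $N\in\mathbb N$, for which the following holds. Let $(\X,\sfd,\mm)$ be an $\RCD(-\kappa,N)$ space with $\kappa\ge0$, $\diam\X=1$ and $\mm(\X)=1$. Put
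\[
L:=\log(2N),\qquad \eta:=N\kappa/L .
\]
\begin{itemize}
\item[i)] If $\eta\le cL$, then $\dim H^1_{\rm dR}(\X)$ is at most the essential dimension of $\X$, hence at most $N$.
\item[ii)] If $\eta\le c$ and $\dim H^1_{\rm dR}(\X)=N$, there are a flat $N$-torus $\T$ and a homeomorphism $\Alb:\X\to\T$ such that
\[
c_N\,\sfd(x,y)^{1+C\eta}\le \sfd_\T(\Alb x,\Alb y)\le(1+C\kappa)\,\sfd(x,y).
\]
\item[iii)] Under the assumptions of (ii), with $\mm_\T$ the normalized volume,
\[
|\sfd_\T(\Alb x,\Alb y)-\sfd(x,y)|\le C_N\kappa,\qquad \|\Alb_*\mm-\mm_\T\|_{TV}\le C_N\kappa .
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{sharp}
There is an absolute constant $C$ such that, for every large $N$, some closed smooth $N$-manifold $M$ satisfies
\[
\Ric\cdot\diam(M)^2\ge -C\,\frac{\log N}{N},\qquad \pi_1(M)=\mathbb Z^N,\qquad b_2(M)=\binom N2+1 .
\]
In particular $b_1(M)=N$, but $M$ is not homotopy equivalent to a torus.
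\end{theorem}

Since $b_1\le\dim H^1_{\rm dR}$ (Corollary \ref{periods}), the best constant in Theorem \ref{old} is therefore
\[
\eps(N)\asymp \frac{\log N}{N}\qquad(N\to\infty),
\]
both for $\RCD$ spaces and for manifolds. By (i), the inequality $b_1\le N$ persists at least up to order $(\log N)^2/N$, so the two halves of Bochner's theorem have different thresholds.

The spaces in Theorem \ref{GR} carry parallel $L^2$ forms, so they have finite measure and are compact. That theorem is thus the case $\kappa=0$ of (iii). The power of $\kappa$ in (iii) cannot be improved for our map, which is the Albanese map. Indeed, the metric $\dd x^2+(1+\eps\cos2\pi x)^2\dd y^2$ on $\R^2/\mathbb Z^2$ has $\kappa=O(\eps)$. The distance from $(x,0)$ to $(x,\frac14)$ varies with $x$ at order $\eps$, while the distance between the images does not depend on $x$. We do not determine the optimal range in (i), nor the growth of $C_N$.

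The proof of Theorem \ref{main} has the following steps.
\begin{itemize}
\item[-] We compare the Li--Yau upper bound for the Fisher information of the heat kernel with a Cram\'er--Rao lower bound built from harmonic forms. The resulting inequality improves under iteration. It shows that the forms are almost parallel, near every point, at the time scale $1/\log N$.
\item[-] The entropy carries this information to all smaller scales, with constants independent of $N$.
\item[-] The overlap of two heat kernels then gives injectivity, and a linearized Bianchi identity gives (iii).
\end{itemize}
The second step is modelled on the transformation theorem of Cheeger--Jiang--Naber \cite{CJN}, with explicit estimates in place of compactness. The use of entropy and of functional inequalities for heat kernel measures comes from \cite{Ni}, \cite{HeN}, \cite{Bam}; see also \cite{CK} for the Fisher metric. The examples combine the realization of weights by collapsed fibres \cite{Lott}, the slowly varying cones of \cite{Per}, \cite{CN}, and a surgery in the spirit of \cite{SY}, \cite{HNW}, \cite{Zhou}.

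We also need that harmonic forms on non-collapsed spaces are locally exact, and we include a proof. For Ricci limit spaces the corresponding equality of Betti numbers was conjectured in \cite{HM}; see \cite{P1} for recent work on it.

\section{Preliminaries}
We use the calculus of \cite{Gig} freely. All spaces have full support and are $\RCD(-\kappa,N)$ with $\kappa>0$; the case $\kappa=0$ follows by letting $\kappa\downarrow0$. Constants $c,C$ are absolute unless a subscript or the text says otherwise. Times are bounded by an absolute constant and $\kappa$ is small, so that always $\kappa t\le1/100$. For matrices, $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_1$ are the Hilbert--Schmidt, operator and trace norms.

\subsection{Structure of $\RCD$ spaces}
The tangent module has constant dimension, equal to the essential dimension \cite{BS}, \cite{GP}. If the space is compact and this dimension is $N$, then $\mm$ is a multiple of $\HN$ \cite{Hon} and $\tr\Hess=\Delta$ \cite{Han}. We then call the space non-collapsed.

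Every ball $B_R(x)$ contains a ball $B_r(x)$ whose loops are contractible in $B_R(x)$ \cite{Wang}. Regular coverings are again $\RCD(-\kappa,N)$ \cite{MW}, \cite{MMP}.

By \cite{Gig}, $H^1_{\rm dR}$ is isomorphic to the space of harmonic forms, that is, of closed and coclosed forms in $H^{1,2}_H$. Such forms satisfy
\begin{equation}\label{boch}
\tfrac12\Delta|\omega|^2\ge|\nabla\omega|^2-\kappa|\omega|^2,\qquad |\omega|^2\le e^{2\kappa t}P_t|\omega|^2,
\end{equation}
where $P_t=e^{t\Delta}$. In particular they are bounded on compact spaces.

\subsection{Heat flow}
Let $p_t$ be the heat kernel, $\nu_{x,t}:=p_t(x,\cdot)\mm$, and $\Var_{x,t}$ the variance with respect to $\nu_{x,t}$. The Gaussian bounds of \cite{JLZ} for $p_t$ and its gradient, and the resulting bounds on its time derivatives, justify our integrations by parts on coverings. Put
\[
\ell(t):=(1-e^{-2\kappa t})/\kappa,\qquad\text{so that}\qquad t\le\ell(t)\le2t,\quad 1/\ell(t)\le 1/(2t)+\kappa .
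\]
The estimate $|\nabla P_tF|\le e^{\kappa t}P_t|\nabla F|$ of \cite{Sav} yields local Poincar\'e and hypercontractive inequalities, by the semigroup arguments of \cite[Sections 4.7 and 5.5]{BGL}:
\begin{equation}\label{poi}
\Var_{x,t}F\le4tP_t|\nabla F|^2(x),\qquad
\|P_{T-s}F\|_{L^4(\nu_{x,s})}\le\|F\|_{L^2(\nu_{x,T})}\quad(T\ge4s).
\end{equation}
We also use the Harnack inequality of \cite{Li}:
\begin{equation}\label{har}
(P_tF)^2(x)\le P_t(F^2)(y)\,e^{\sfd(x,y)^2/\ell(t)} .
\end{equation}
Given $x$ and $T$, define quadratic forms on Lipschitz functions by
\[
e_r(F):=e^{2\kappa r}P_r(|\nabla P_{T-r}F|^2)(x),\qquad 0\le r\le T.
\]
Statements involving $e_0$ hold for a.e.\ $x$, and by separability for all the functions we use at once. The Bochner inequality gives $e_r'(F)\ge2e^{2\kappa r}P_r|\Hess P_{T-r}F|^2(x)$. Hence
\begin{equation}\label{rev}
\Var_{x,T}F=2\int_0^Te^{-2\kappa r}e_r(F)\,\dd r\ge\ell(T)\,e_0(F).
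\end{equation}

\begin{lemma}\label{root}
If $H$ is the Gram matrix of the fields $e^{\kappa r}\nabla P_{T-r}F_i$, $i=1,\dots,m$, then
\[
\Var_{x,r}\sqrt H\le4r\sum_ie_r'(F_i).
\]
\end{lemma}
\begin{proof}
Call the fields $V_i$. At a given point diagonalize $H$, with eigenvalues $\sigma_i^2$. The derivative of the $(i,j)$ entry of $\sqrt{H+\eps I}$ is
\[
\frac{\langle\nabla V_i,V_j\rangle+\langle\nabla V_j,V_i\rangle}{\sqrt{\sigma_i^2+\eps}+\sqrt{\sigma_j^2+\eps}} .
\]
Letting $\eps\downarrow0$ gives $|\nabla\sqrt H|^2\le2\sum_i|\nabla V_i|^2$. Now use \eqref{poi}.
\end{proof}

\section{Calculus tools}
In this section $\X$ is compact and non-collapsed, and heat kernels are taken with respect to $\HN$.

\subsection{Entropy and Fisher information}
On $\X$, or on a regular covering of it, put $f_{x,t}:=-\log p_t(x,\cdot)$ and
\begin{align*}
\mathcal I(x,t)&:=\int|\nabla f_{x,t}|^2\dd\nu_{x,t},\\
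\E(x,t)&:=-\int f_{x,t}\,\dd\nu_{x,t}+\tfrac N2\log\big(2\pi e^{1+2\kappa t}\ell(t)\big),\\
\D_t(x)&:=N-\ell(t)\int\frac{|\nabla_xp_t(x,y)|^2}{p_t(x,y)}\,\dd\HN(y).
\end{align*}
Also let $S_{x,t}:=\Hess f_{x,t}-g/\ell(t)$, where $g$ is the metric tensor.

Small balls have measure comparable to $r^N$, so the Gaussian bounds give $|\E|\le C_\X$. At a.e.\ $x$ the blow-up is $\R^N$ with Lebesgue measure. Convergence of heat kernels \cite{AHT} and the Gaussian bounds then give $\E(x,t)\to0$ as $t\downarrow0$.

The integral in $\D_T(x)$ is the squared Hilbert--Schmidt norm of $F\mapsto\nabla P_TF(x)$ on $L^2(\nu_{x,T})$. Thus
\begin{equation}\label{trace}
N-\D_T(x)=\ell(T)\sup_{\mathcal V}\tr_{\mathcal V}\big(\Var_{x,T}^{-1}e_0\big),
\end{equation}
where $\mathcal V$ ranges over finite dimensional spaces of functions modulo constants. The form $e_0$ has rank at most $N$, and $e_r$ increases with $r$. So \eqref{rev} shows that $\D_T$ is non-negative and non-decreasing in $T$.

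\begin{proposition}\label{ent}
We have $\mathcal I(x,t)\le N/\ell(t)$, the function $\E$ is non-decreasing in $t$, and
\begin{equation}\label{duh}
\E(x,T)=\int_0^TP_{T-t}\D_t(x)\,\frac{\dd t}{\ell(t)}\ge0 .
\end{equation}
Moreover,
\begin{equation}\label{entb}
\int_0^tP_\tau\D_t(x)\,\dd\tau\le4t\,\E(x,2t),\qquad
\int_t^{2t}\!\!\int|S_{x,s}|^2\,\dd\nu_{x,s}\,\dd s\le\frac Ct\,\E(x,3t).
\end{equation}
\end{proposition}
\begin{proof}
The Bochner inequality gives $\mathcal I'\le-2\int|\Hess f|^2\dd\nu+2\kappa\mathcal I$, and $\int\Delta f\,\dd\nu=\mathcal I$. Hence $\mathcal I'\le-2\mathcal I^2/N+2\kappa\mathcal I$. The function $N/\ell$ solves the corresponding equation and is infinite at $0$. Therefore $J:=\partial_t\E=N/\ell-\mathcal I$ is non-negative.

Integrating $(\partial_t-\Delta_x)(p\log p)=-|\nabla_xp|^2/p$ in $y$ gives $(\partial_t-\Delta)\E=\D_t/\ell$. This implies \eqref{duh}, and the monotonicity of $\D$ then gives the first bound in \eqref{entb}.

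Expanding the square gives $\int|S|^2\dd\nu\le J'/2+2J/\ell$. Integrate this against a cut-off function supported in $[t/2,3t]$ to obtain the second bound.
\end{proof}

\subsection{Periods of harmonic forms}
\begin{proposition}\label{exact}
Every harmonic form $\omega$ on $\X$ is locally the differential of a Lipschitz function.
\end{proposition}
\begin{proof}
Fix $a>0$ and put $\alpha:=a\omega$. On $\X\times\mathbb S^1$, with normalized measure $\dd z$ on the circle, let $DF:=\dd F+\alpha\,\partial_zF$. Let $\hat P_t$ be the Markov semigroup of the form $\int|DF|^2$, and $\mathcal L$ its generator. We work with trigonometric polynomials in $z$.

On the mode $e^{ijz}$, the semigroup acts by an operator $P^j_t$ with generator $\Delta+2ij\langle\alpha,\dd\,\cdot\rangle-j^2|\alpha|^2$ and kernel $|p^j_t|\le p_t$. Duhamel's formula and \eqref{rev} show that $P^j_t$ maps bounded functions to Lipschitz ones, and that $\|P^j_t-P_t\|_{L^\infty\to L^\infty}\to0$ as $t\downarrow0$.

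\smallskip\noindent\textbf{A gradient estimate independent of $a$.}
For bounded $Y,Z\in H^{1,2}_H$ put
\[
\mathcal B(Y,Z):=\int\Div Y\Div Z-\tr(\nabla Y\nabla Z).
\]
The Bochner inequality for one-forms \cite[Section 3.6]{Gig} says that $\mathcal B(Y,\varphi Y)\ge-\kappa\int\varphi|Y|^2$ for Lipschitz $\varphi\ge0$.

Let the fields depend on $z$, and integrate also in $z$. Replace $\nabla$ by $\hat\nabla:=\nabla+\alpha\otimes\partial_z$ and $\Div Y$ by $\Div Y+\alpha(\partial_zY)$. This leaves $\mathcal B$ unchanged: the terms quadratic in $\alpha$ cancel, and after integration by parts the linear ones add up to $\int\dd\alpha(\partial_zY,Z)=0$.

For $Y=DF$ the tensor $\hat\nabla Y$ is symmetric. We obtain, weakly,
\[
\tfrac12\mathcal L|DF|^2-\langle D\mathcal LF,DF\rangle\ge-\kappa|DF|^2
\]
along the semigroup. The interpolation leading to \eqref{rev} now gives
\begin{equation}\label{twist}
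\ell(t)|D\hat P_tF|^2\le\hat P_t(F^2).
\end{equation}

\noindent\textbf{Some non-zero mode survives.}
Let $K=\sum K_je^{ijz}$ be a positive trigonometric polynomial with mean one. Put
\[
\hat p_t(x,z;y):=\sum_jK_j\,p^j_t(x,y)e^{ijz},\qquad \mathcal S(x,t):=\iint\hat p_t\log\hat p_t\,\dd z\,\dd\HN(y).
\]
By \eqref{twist} and rotation invariance, the map $\Phi\mapsto\iint\Phi\,D\hat p_t$ from $L^2(\hat p_t)$ to the cotangent space at $x$ has squared norm at most $1/\ell$. Its rank is at most $N$, so
\[
(\partial_t-\Delta)\mathcal S=-\iint|D\hat p_t|^2/\hat p_t\ge-N/\ell .
\]
As $t\downarrow0$ we have $\mathcal S=\int p_t\log p_t+\int K\log K+o(1)$, uniformly in $x$. Since $\E$ is bounded, we deduce $\mathcal S(x,1)\ge\int K\log K-C_\X$.

By Jensen's inequality, $\sum_j|K_j|^2p^j_2(x,x)\ge e^{\mathcal S(x,1)}$. Fix $K$ with large entropy, independently of $a$. Then for every $x$ there is $j\ne0$ with $p^j_2(x,x)\ge c_\X$.

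\smallskip\noindent\textbf{Conclusion.}
By \eqref{twist}, the function $\phi:=p^j_2(\cdot,x)$ satisfies $|\dd\phi+ija\phi\,\omega|\le C_\X$. Hence $|\phi|$ is $C_\X$-Lipschitz, and $|\phi|\ge c_\X/2$ on a ball around $x$ which is independent of $a$. By \cite{Wang}, $\phi$ has a continuous argument on a smaller ball, also independent of $a$. There $|\omega+\dd(\arg\phi)/(ja)|\le C_\X/a$. Let $a\to\infty$ and use the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{corollary}\label{periods}
Taking periods is an isomorphism from the harmonic forms on $\X$ to $\mathrm{Hom}(\pi_1(\X),\R)$. The inequality $b_1\le\dim H^1_{\rm dR}$ holds also without the non-collapsing assumption.
\end{corollary}
\begin{proof}
Periods are defined by Proposition \ref{exact}. A form with zero periods is exact and coclosed, hence zero.

Conversely, a partition of unity gives a Lipschitz function on the universal cover with any prescribed periods. Minimizing the energy on $\X$ over periodic corrections makes it harmonic. Its differential descends to a closed and coclosed form. This form is in $H^{1,2}_H$, since locally it is the differential of a function in $D(\Delta)$. This part does not use non-collapsing.
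\end{proof}

\section{Proof of the main result}

\subsection{Setting and the bound on the dimension}
Let $\X$ be as in Theorem \ref{main}, with $\eta\le cL$. Let $\omega_1,\dots,\omega_k$ be harmonic forms, orthonormal in $L^2(\mm)$. Put
\[
G:=(\langle\omega_i,\omega_j\rangle),\qquad G_t:=e^{2\kappa t}P_tG,\qquad t_0:=10/L,\qquad\Gamma:=3N^{1/10}.
\]
By \eqref{boch}, $G_t$ is non-decreasing in $t\ge0$.

Write $p^\X_t$ for the heat kernel of $(\X,\sfd,\mm)$. Integrating \eqref{har} gives $p^\X_t\le e^{1/t+\kappa}$. Thus $p^\X_t\le\Gamma$ for $t\ge t_0$. Also $p^\X_4\ge\frac12$, because $p^\X_4-1$ is a positive semidefinite kernel with diagonal at most $\frac12$.

For a harmonic form of unit $L^2$ norm, \eqref{boch} now gives $\sup|\omega|^2\le e^{8\kappa}(1+\sup|\omega|^2)/2$. So $(1+C\kappa)I-G$ is non-negative, and its mean is $C\kappa I$. Consequently
\begin{equation}\label{G}
G\le(1+C\kappa)I,\qquad\|P_tG-I\|+\|G_t-I\|\le C\kappa\Gamma\quad(t\ge t_0).
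\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $n$ be the essential dimension, and suppose that we can take $k=n+1$. Then $G$ is singular a.e., so $\int|G-I|^2\ge1$. By \eqref{boch} and \eqref{G}, $\int|\nabla G|^2\le CN\kappa$. Splitting the spectrum at $\lambda=L^2/100$, we find
\[
1\le e^{2\lambda t_0}\int|P_{t_0}G-I|^2+\frac1\lambda\int|\nabla G|^2\le C\kappa^2N^{7/5}+C\frac{N\kappa}{L^2}.
\]
This is false when $c$ is small.
\end{proof}

From now on $k=N$ and $\eta$ is smaller than a suitable absolute constant. By (i), $\X$ is non-collapsed. Let $\hat\X$ be its maximal free abelian covering, on which we work unless otherwise stated.

By Corollary \ref{periods}, $\omega_i=\dd u_i$ for a harmonic map $u:\hat\X\to\R^N$ whose periods form a lattice $\Lambda$. It induces the Albanese map $\Alb:\X\to\T:=\R^N/\Lambda$. This map is surjective on $\pi_1$, and it is $(1+C\kappa)$-Lipschitz by \eqref{G}.

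Given $x$, write $\theta(t):=\tr G_t(x)$. A bar denotes the time average over $[0,t]$.

\subsection{The estimate at time $1/\log N$}
\begin{proposition}\label{top}
For every $x$ we have $\int_0^{3t_0}s\,\theta'(s)\,\dd s\le C\eta t_0$.
\end{proposition}
\begin{proof}
Let $t_0\le t\le(5+2L)t_0$ and $U:=u-u(x)$. Then $\Delta|U|^2=2\tr G$ and $\int|U|^2\dd\nu_{x,t}\le2t\bar\theta(t)$. Expand the inequality $2t\int|\nabla f_{x,t}-\nabla|U|^2/(4t)|^2\dd\nu_{x,t}\ge0$ and use $\mathcal I\le N/\ell$. We get
\begin{equation}\label{CR}
2\theta(t)\le N+CN\kappa t+\frac1{2t}\int G(U,U)\,\dd\nu_{x,t}.
\end{equation}
Together with \eqref{G}, this gives $\bar\theta(t)\ge N-CN\kappa\Gamma$. Hence
\begin{equation}\label{crude}
\theta(t)-\bar\theta(t)\le CN\kappa\Gamma,\qquad\fint_0^t\|P_sG(x)-I\|_1\,\dd s\le CN\kappa\Gamma .
\end{equation}

We now estimate the last term of \eqref{CR} more precisely. With $E:=G_{t_0}-I$,
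\[
G(y)\le G_{2t_0}(y)=e^{2\kappa t_0}\Big(I+\int_\X p^\X_{t_0}(y,z)E(z)\,\dd\mm(z)\Big).
\]
Fix $z$, and consider the function $E(z)(U,U)/(2t)$ under $\nu_{x,t}$. By \eqref{G} and \eqref{crude}, its mean is
\[
\fint_0^t\langle E(z),P_sG(x)\rangle\,\dd s=\tr E(z)+O(N\kappa^2\Gamma^2).
\]
By \eqref{poi}, its standard deviation is at most $C|E(z)|\le C\sqrt N\kappa\Gamma$. Its covariance with $p^\X_{t_0}(\cdot,z)$ is therefore $O(\sqrt N\kappa\Gamma^2)$. Both errors are $O(N\kappa t_0)$. Integrating in $z$ gives
\[
\frac1{2t}\int G(U,U)\,\dd\nu_{x,t}\le\bar\theta(t)+\theta(t+2t_0)-N+CN\kappa t .
\]
Inserting this in \eqref{CR}, we obtain
\[
\theta(t)-\bar\theta(t)\le\theta(t+2t_0)-\theta(t)+CN\kappa t .
\]

Put $a(t):=\int_0^ts\theta'(s)\dd s=t(\theta(t)-\bar\theta(t))$. Since $\theta'\ge0$, the last inequality implies
\[
a(t)\le\tfrac12a(t+2t_0)+CN\kappa t^2 .
\]
Iterate this $\lceil L\rceil$ times starting from $3t_0$, and finish with \eqref{crude}:
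\[
a(3t_0)\le CN\kappa\,(2^{-L}\Gamma+t_0^2)\le CN\kappa t_0^2\le C\eta t_0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{small}
For every $x\in\hat\X$ we have $\E(x,t_0)\le C\eta$.
\end{proposition}
\begin{proof}
Let $M:=\sup\E(\cdot,t_0)<\infty$ and $\beta_t:=P_t\|(I-G)_+\|$, so that $G_t\ge(1-\beta_t)I$. We have $\|(I-G)_+\|\le C\kappa\Gamma+\tr(G_{t_0}-G)$. Proposition \ref{top} therefore gives $\beta_T\le C\eta$ for $T\in[t_0,2t_0]$. Put
\[
\mathcal F(x,T):=2\int_0^TP_{T-t}\tr(G_t-G)(x)\frac{\dd t}{\ell(t)}\le2\int_0^T\theta'(s)\log\frac T{T-s}\,\dd s .
\]
By Fubini's theorem and Proposition \ref{top}, $\fint_{t_0}^{2t_0}\mathcal F(x,T)\dd T\le C\eta$.

Taking the span of the $u_i$ in \eqref{trace} gives $\D_t\le\tr(G_t^{-1}(G_t-G))$. Where $\beta_t\le\frac12$, this is at most $2\tr(G_t-G)$.

Consider the periodic function $v:=\E-\mathcal F-2M\beta$ for $t\le2t_0$. On $\{v>0\}$ we have $\beta\le\frac12$, and hence $(\partial_t-\Delta)v\le0$. So $\int_\X v_+^2$ is non-increasing. It tends to $0$ as $t\downarrow0$, because $v_+\le\E$. Thus $v\le0$. Averaging over $[t_0,2t_0]$ and using the monotonicity of $\E$, we get $M\le C\eta+C\eta M$.
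\end{proof}

\subsection{Passing to smaller scales}
For $w=Au$ with $A$ invertible, put $G^w:=AGA^T$, and define $G^w_t$ and $\theta^w$ accordingly. The excess
\[
\Ex(x,t):=\tr(I-G_t^{-1}\bar G_t)(x)
\]
is unchanged if $u$ is replaced by $w$. Suppose that $\Ex(x,\cdot)\le\eps\le\frac12$ on $[s,t]$. From $r\bar G_r'=G_r-\bar G_r$ we get, at $x$,
\begin{equation}\label{growth}
G_t\le(1+2\eps)(t/s)^{2\eps}G_s,\qquad
\theta^w(t)-\theta^w(s)\le\eps\,\|G^w_t\|\,(1+\log(t/s)).
\end{equation}

\begin{lemma}\label{tail}
Let $\mathsf t^w$ be the sum of the squares of the eigenvalues of $G^w$ exceeding $25$. If $G^w_{16t}(x)\le2I$ and $\Ex(x,16t)\le\eps$, then $P_s\mathsf t^w(x)\le C\eps^2$ for $0<s\le2t$.
\end{lemma}
\begin{proof}
There is $T\in[8t,16t]$ with $T(\theta^w)'(T)\le4\eps$. Put $\phi_j:=|(\sqrt{G^w}-j)_+|$. The $\nu_{x,T}$-mean of $\sqrt{G^w}$ is at most $2I$. So Lemma \ref{root} gives $\|\phi_2\|^2_{L^2(\nu_{x,T})}\le C\eps$.

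We claim that $\phi_4\le2P_{T-s}\phi_2$. Diagonalize $G^w$ at a given point by a constant rotation. The gradient estimate gives $(|\nabla w_i|-4)_+\le2P_{T-s}(|\nabla w_i|-2)_+$ there. Since $\lambda\mapsto(\sqrt\lambda-2)_+^2$ is convex, $\sum_i(|\nabla w_i|-2)_+^2\le\phi_2^2$ a.e. The claim follows by Minkowski's inequality.

Finally $\mathsf t^w\le625\phi_4^4$, and we conclude by hypercontractivity.
\end{proof}

\begin{lemma}\label{gap}
Let $\delta:=(s/t)^{1/16}\le\frac12$. Then a.e.
\[
\tr(G^w_s-G^w)\le4\delta\tr(G^w_t-G^w_s)+C\D_{2t}+2\tr(G^w_t-50)_+ .
\]
\end{lemma}
\begin{proof}
Use the forms $e_r$ with $T=2t$ at the given point. Consider them on a space $\mathcal V$ spanned by the $w_i$ and finitely many compactly supported Lipschitz functions. They are positive definite for $r>0$, since no non-zero combination of the $w_i$ is bounded.

Let $\lambda_1,\dots,\lambda_N$ be the largest eigenvalues of $e_0$ relative to $e_t$, and put $b:=\sum(1-\lambda_i)$. By \eqref{rev}, $\Var\ge\ell(2t)(2e_0+e_t)/3$. Hence, by \eqref{trace}, we can choose $\mathcal V$ so that $b\le3\D_{2t}$ up to an arbitrarily small error.

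\smallskip\noindent\textbf{A rank inequality.}
Take an $e_r$-orthonormal basis of a subspace of dimension $m>N$. The matrix $H$ of Lemma \ref{root} has mean $I$ and rank at most $N$. The mean $B$ of $\sqrt H$ satisfies $B\le I$, so $|B|^2\le P_r\tr\sqrt H\le\sqrt{Nm}$. Therefore $\Var\sqrt H\ge(m-N)/2$. On that subspace we get
\begin{equation}\label{rank}
(\log\det e_r)'\ge\frac{m-N}{8r}.
\end{equation}

\noindent\textbf{Counting eigenvalues.}
Use $e_t$ as scalar product, and regard the other forms as operators. Let $\mu_1\ge\dots\ge\mu_m$ be the eigenvalues of $e_s$ exceeding $\delta$, and let $\Pi$ be the corresponding projection.

We claim that $m\le N+2b$. Suppose $m>N$. By \eqref{rank}, $\prod\mu_i\le\delta^{2(m-N)}$. On the other hand, $\mu_i\ge\lambda_i$ for $i\le N$, and $\mu\ge\delta^{2(1-\mu)}$ on $[\delta,1]$. So $\prod\mu_i\ge\delta^{m-N+2b}$, which proves the claim.

We have $\Pi^\perp\le2(I-e_s)\le2(I-e_0)$, and hence $\tr(\Pi^\perp e_0)\le2b$. Thus $Q:=e_s-e_0\ge0$ satisfies
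\[
\tr(\Pi Q\Pi)\le m-(N-b)+2b\le5b,\qquad Q\le2\Pi Q\Pi+4\delta(I-e_s).
\]
Evaluate the second inequality on the $w_i$ and sum. The non-zero eigenvalues of $\sum w_i\otimes w_i$ are those of $G^w_t$, and $0\le\Pi Q\Pi\le I$. So $\sum_i\Pi Q\Pi(w_i)\le250b+\tr(G^w_t-50)_+$, and the lemma follows.
\end{proof}

\begin{proposition}\label{transf}
For all $x$ and all $t\le t_0$ we have $\Ex(x,t)\le C\eta$. In particular $G_t\ge c\,(t/t_0)^{C\eta}I$.
\end{proposition}
\begin{proof}
Let $R$ be a large absolute constant. For $t\in[t_0/(16R),t_0]$, Proposition \ref{top} gives $G_t\ge I/2$ and $\Ex(x,t)\le CR\eta$.

Suppose that $16Rs\le t_0$ and $\Ex(x,\cdot)\le\eps$ on $[s,t_0]$, with $\eps\log R$ small. Put $t:=Rs$ and $w:=G_s(x)^{-1/2}u$. Then $G^w_{16t}(x)\le2I$ by \eqref{growth}.

Integrate Lemma \ref{gap} against $\nu_{x,\tau}$ and average over $\tau\in[0,s]$. The left side is at least $\frac12\Ex(x,s)$. We bound the three terms on the right by \eqref{growth}, by \eqref{entb} with Proposition \ref{small}, and by Jensen's inequality with Lemma \ref{tail}. The result is
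\[
\Ex(x,s)\le C\eps R^{-1/16}\log R+CR\eta+C\eps^2 .
\]
Fix $R$ large, and then take $\eps=C'\eta$ with $C'$ large. For small $\eta$ the right side is at most $\eps/2$. The claim follows by continuity in $s$.
\end{proof}

The next lemma says that, in the coordinates $w$, the gradient of $f_{x,s}$ is close to its Euclidean value.

\begin{lemma}\label{radial}
Let $32t\le t_0$, $w:=G_t(x)^{-1/2}u$ and $Y^w_{x,s}:=\ell(s)\,\dd w(\nabla f_{x,s})-(w-w(x))$. Then
\[
\int_t^{3t}P_s|G^w-I|^2(x)\,\dd s\le C\eta t,\qquad\int_t^{2t}\!\!\int|Y^w_{x,s}|^2\,\dd\nu_{x,s}\,\dd s\le C\eta t^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{growth}, $\theta^w(3t)-\theta^w(t)\le C\eta$. So $\|P_sG^w(x)-I\|_1\le C\eta$ for $s\in[t,3t]$. The mean $B$ of $\sqrt{G^w}$ under $\nu_{x,s}$ then satisfies
\[
|B-I|^2\le\|B^2-I\|_1\le\Var_{x,s}\sqrt{G^w}+C\eta .
\]
Also $|G^w-I|^2\le36|\sqrt{G^w}-I|^2+\mathsf t^w$. The first bound follows from Lemmas \ref{root} and \ref{tail}.

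Put $g^w:=\sum\dd w_i\otimes\dd w_i$ and $\vartheta(s):=e^{-2\kappa s}\theta^w(s)$. Since $w$ is harmonic, integration by parts gives
\[
\int|\dd w(\nabla f)|^2\dd\nu=\int\langle\Hess f,g^w\rangle\,\dd\nu+\frac{\vartheta'}2,\qquad
\int\langle\dd w(\nabla f),w-w(x)\rangle\,\dd\nu=\vartheta .
\]
Moreover $\int|w-w(x)|^2\dd\nu\le\ell\theta^w$ and $\int\langle S,g\rangle\dd\nu=\mathcal I-N/\ell\le0$. Therefore
\[
\int|Y^w_{x,s}|^2\dd\nu\le\ell^2\int\langle S,g^w-g\rangle\,\dd\nu+\frac{\ell^2}2(\theta^w)'+CN\kappa s^2 .
\]
The tangent module has dimension $N$, so $|g^w-g|=|G^w-I|$. We conclude by the Cauchy--Schwarz inequality, \eqref{entb} and Proposition \ref{small}.
\end{proof}

\subsection{The Albanese map is a homeomorphism}
\begin{proposition}\label{inj}
If $0<32\,\sfd(x,y)^2\le t_0$, there is $t\in[c_N\sfd(x,y)^2,\sfd(x,y)^2]$ such that
\[
|G_t(x)^{-1/2}(u(x)-u(y))|\ge c\sqrt t .
\]
\end{proposition}
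\begin{proof}
Put $p:=p_s(x,\cdot)$, $q:=p_s(y,\cdot)$ and
\[
a:=\frac p{p+q},\qquad\sigma:=\frac{pq}{p+q},\qquad\mathcal O(s):=\int\sigma .
\]
Then $\frac12\min(p,q)\le\sigma\le\min(p,q)$ and
\[
\pi:=(\partial_s-\Delta)\sigma=2|\nabla a|^2(p+q)\le\sigma\,|\nabla f_{x,s}-\nabla f_{y,s}|^2 .
\]
By \eqref{rev}, $\int|p-q|\le\sfd(x,y)/\sqrt s$. Together with the Gaussian upper bound, this gives a time $t$ in the stated range with $\mathcal O(t)=\frac14$.

\smallskip\noindent\textbf{The overlap must increase.}
The means of $a$ under $p$ and $q$ are $1-\mathcal O$ and $\mathcal O$. So \eqref{poi} gives
\[
\mathcal O'\ge\frac{\Var_{x,s}a+\Var_{y,s}a}{2s}\ge\frac{\mathcal O(1-2\mathcal O)^2}{4s}.
\]
Hence $\mathcal O(2t)-\mathcal O(t)\ge c$.

\smallskip\noindent\textbf{The normalizations at $x$ and $y$ are comparable.}
By Lemma \ref{radial} at $y$, there is $s\in[2t,3t]$ such that $G\ge G_t(y)/2$ outside a set of $q$-measure $C\eta$. For each $v\in\R^N$, Markov's inequality gives $G(v,v)\le20G_t(x)(v,v)$ outside a set of $p$-measure $\frac1{10}$. Since $\int\min(p,q)\ge\frac14$, we get $G_t(y)\le40G_t(x)$. So the second bound of Lemma \ref{radial} holds at both points with the same map $w:=G_t(x)^{-1/2}u$.

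\smallskip\noindent\textbf{An upper bound for the increase.}
Put $b:=\|(I-G^w)_+\|$, and choose $T\in[2t,3t]$ with $P_Tb(x)\le C\sqrt\eta$. For $s\in[t,2t]$ define
\[
\Xi_s:=P_{T-s}b+e^{2\kappa s}\tr(G^w_{T-s}-G^w),\qquad\chi_s:=(1-2\Xi_s)_+ .
\]
Then $\Xi_s\ge b$, so $G^w\ge I/2$ on $\{\chi_s>0\}$. Also $P_t\Xi_t(x)\le C\sqrt\eta$. By \eqref{boch}, $(\partial_s+\Delta)\Xi\le0$, and hence $(\partial_s+\Delta)\chi\ge0$ weakly.

Testing with $p-\sigma\ge0$ gives $\frac{\dd}{\dd s}\int(p-\sigma)\chi\ge-\int\pi\chi$. Therefore
\[
\mathcal O(2t)-\mathcal O(t)\le2P_t\Xi_t(x)+\int_t^{2t}\!\!\int\pi\chi\,\dd s .
\]
On $\{\chi_s>0\}$ we have
\[
s\,|\nabla f_{x,s}-\nabla f_{y,s}|\le C\big(|Y^w_{x,s}|+|Y^w_{y,s}|+|w(x)-w(y)|\big).
\]
We conclude that $c\le C\sqrt\eta+C|w(x)-w(y)|^2/t$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $32r^2\le t_0$. By Propositions \ref{inj} and \ref{transf}, $u$ is locally injective, and $|u-u(x)|\ge2\rho$ on $\partial B_r(x)$, where $\rho:=c_Nr^{1+C\eta}$. We claim that
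\begin{equation}\label{open}
u(B_r(x))\supset B_\rho(u(x)).
\end{equation}
Let $z\in B_\rho(u(x))$. The minimum of $|u-z|$ over $\bar B_r(x)$ is attained at an interior point $x_0$. Suppose that $v:=u(x_0)-z\ne0$, and put $F:=\langle v,u-u(x_0)\rangle$.

By minimality and the Lipschitz bound, $F\ge-C'\sfd(x_0,\cdot)^2$ on $\hat\X$ for some $C'$. Since $P_tF(x_0)=0$, we get $P_t|F|(x_0)=O(t)$ as $t\downarrow0$. Also $P_tF^4(x_0)=O(t^2)$, so H\"older's inequality gives $P_tF^2(x_0)=O(t^{4/3})$. But Proposition \ref{transf} gives
\[
P_tF^2(x_0)=2\int_0^tP_sG(x_0)(v,v)\,\dd s\ge c_N|v|^2t^{1+C\eta}.
\]
This contradiction proves \eqref{open}.

Thus $\Alb$ is a local homeomorphism between compact connected spaces, hence a covering. It is surjective on $\pi_1$, so it is a homeomorphism, and so is $u$. The H\"older lower bound follows from \eqref{open} and the injectivity of $u$.
\end{proof}

\subsection{The linear estimate and conclusion}
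\begin{proof}[Proof of Theorem \ref{main}(iii)]
In this proof constants depend on $N$, and we may assume that $\kappa$ is as small as we wish.

\smallskip\noindent\textbf{Estimates on balls.}
By \eqref{G}, \eqref{growth} and Proposition \ref{transf}, $|G_\tau-I|\le C\kappa\log(2t_0/\tau)$ for $\tau\le t_0$. For $\tau\le r^2\le t_0/3$, the Gaussian lower bound gives
\[
\fint_{B_r(x)}\tr(G_\tau-G)\le C\fint_{r^2}^{2r^2}\big(\theta(s+\tau)-\theta(s)\big)\dd s\le C\kappa\tau/r^2 .
\]
Put $\mathsf e:=|G-I|^2(1+\|G^{-1}\|)$ and $\tau_j:=2^{-j}\kappa^4$. We have $G_{\tau_j}\ge2\tau_j^{1/8}I$. Comparing the least eigenvalue of $G$ with $\frac12$ and with the numbers $\tau_j^{1/8}$, we find
\[
\mathsf e\le C\kappa^2\log^2\kappa+C\sum_{j\ge0}\tau_j^{-1/4}\tr(G_{\tau_j}-G).
\]
Hence $\fint_{B_r(x)}\mathsf e\le C\kappa^{3/2}$ for $r\ge\kappa$.

Let $\nu$, $h$ and $\mu$ be the images under $u$ of $\HN$, $(G-I)\HN$ and $\mathsf e\HN$. By \eqref{open}, the preimage of a Euclidean ball $B_r$ with $r\in[\kappa,1]$ has diameter at most $Cr$. For such balls,
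\begin{equation}\label{morrey}
\nu(B_r)\le Cr^N,\qquad|h|(B_r)\le C\kappa r^N\log(2/r),\qquad\mu(B_r)\le C\kappa^{3/2}r^N .
\end{equation}
By the area formula on rectifiable spaces (\cite{AK}, with differentials identified as in \cite{GP}), $u_*(\sqrt{\det G}\,\HN)$ is the Lebesgue measure. By \eqref{G}, $\int_\X|G-I|\dd\mm\le C\kappa$. This proves the estimate on the measures.

\smallskip\noindent\textbf{An estimate along segments.}
The measures $u_*(G\HN)$ and $u_*(\sqrt{\det G}\,I\HN)$ are divergence free, the first because $u$ is harmonic. Subtracting them gives
\begin{equation}\label{bianchi}
\Div\big(h-\tfrac12(\tr h)I\big)=\Div\mu',\qquad|\mu'|\le C\mu .
\end{equation}
Let $\Phi$ be a rapidly decreasing smooth field of non-negative matrices on $\R^N$. Test $\Delta G\ge-2\kappa G$ with $\Phi\circ u$, and use $\Delta(\Phi\circ u)=\sum G_{ij}(\partial_i\partial_j\Phi)\circ u$. This gives
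\begin{equation}\label{pos}
\int\langle\Delta\Phi,\dd h\rangle\ge-C\kappa\int|\Phi|\,\dd\nu-C\int|\nabla^2\Phi|\,\dd\mu .
\end{equation}

Let $\gamma_t$ be the Euclidean heat kernel. For $t\in[\kappa^2,1]$ put $h^t:=h*\gamma_t$, $Z:=\partial_th^t$ and $R:=\tr Z$. Taking translates of $\gamma_tI$ in \eqref{pos} gives $tR\ge-C\kappa$.

Next take translates of the non-negative field with entries $(\partial_a\partial_b+\frac{\delta_{ab}}{2t})\gamma_t$ for $a,b\ge2$, and zero first row and column. We get
\[
\sum_{a,b\ge2}\partial_a\partial_bZ_{ab}+\frac{R-Z_{11}}{2t}\ge-\frac{C\kappa}t-\frac{C\kappa^{3/2}}{t^2}.
\]
By \eqref{bianchi}, the sum equals $\frac12\partial_tR+\partial_1^2(Z_{11}-R)+O(\kappa^{3/2}t^{-2})$. Hence
\[
\partial_th^t_{11}\le\partial_t(tR)+2t\,\partial_1^2(Z_{11}-R)+C\kappa+C\kappa^{3/2}/t .
\]
Integrate over $t\in[\kappa^2,1]$ and over a segment $\mathsf s$ of length at most $2$, parallel to the first axis. By \eqref{morrey}, the terms at the ends of $\mathsf s$ are bounded by $C\kappa t^{-1/2}\log(2/t)$, and $|h^1|+|R|\le C\kappa$ at $t=1$. Therefore
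\begin{equation}\label{seg}
-\int_{\mathsf s}h_{11}^{\kappa^2}\le C\kappa .
\end{equation}

\noindent\textbf{Distances.}
Let $|u(x)-u(y)|\le2$. Rotate so that the segment $\mathsf s$ from $u(x)$ to $u(y)$ is parallel to the first axis. Put $\varphi:=\sfd(x,u^{-1}(\cdot))$.

By Proposition \ref{inj} and $G\le G_t$, small difference quotients of $\varphi$ are dominated by the locally integrable function $C\|G^{-1/2}\|\circ u^{-1}$. So $\varphi\in W^{1,1}_{\rm loc}$, and $\varphi$ is differentiable a.e.\ by Stepanov's theorem. Since $\varphi\circ u$ is $1$-Lipschitz, $G(\nabla\varphi,\nabla\varphi)\le1$ a.e. It follows that
\[
|\partial_1\varphi|\circ u\le\sqrt{(G^{-1})_{11}}\le1-\tfrac12(G-I)_{11}+C\mathsf e .
\]
The area formula and \eqref{morrey} give $|\partial_1(\varphi*\gamma_{\kappa^2})|\le1-\frac12h^{\kappa^2}_{11}+C\kappa^{3/2}$. By \eqref{open}, $|\varphi*\gamma_{\kappa^2}-\varphi|\le C\kappa$.

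Integrating along $\mathsf s$ and using \eqref{seg}, we obtain $\sfd(x,y)\le|u(x)-u(y)|+C\kappa$. As $\diam\T\le2$, this passes to the quotients. The opposite inequality is contained in (ii).
\end{proof}

\section{Optimality of the threshold}
We build a manifold of dimension $n\approx2\log_2N$, and use a warped torus of dimension $N-n$ to absorb the negative curvature.

Let $g_0$ be flat of dimension $n$, and let $g_1$ be a metric of dimension $k$. By the conformal and warped product formulas, the horizontal Ricci tensor of $e^{2(V+W)/(n-2)}g_0+e^{-2V/k}g_1$ is
\begin{equation}\label{ric}
-\Hess W-\frac{\Delta(V+W)+\langle\dd V+\dd W,\dd W\rangle}{n-2}\,g_0+\frac{\dd W^2-\dd V^2}{n-2}-\frac{\dd V^2}k .
\end{equation}
If $g_1$ is flat, the Ricci curvature of vertical unit vectors is
\begin{equation}\label{vert}
k^{-1}e^{-2(V+W)/(n-2)}(\Delta V+\langle\dd V,\dd W\rangle).
\end{equation}

\subsection{Two deformation lemmas}
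The first lemma is a version of the construction in \cite{Per}, \cite{CN}.

\begin{lemma}\label{slow}
Let $(\gamma_\lambda)_{\lambda\in[0,1]}$ be a smooth path of metrics on $S^{n-1}$ with equal volumes and $\Ric\ge n-2$. Let $0<b_1<b_0<1$. Then $(0,\infty)\times S^{n-1}$ has a metric with $\Ric\ge0$ which is the cone over $b_0^2\gamma_0$ near $0$, and the cone over $b_1^2\gamma_1$ near infinity.
\end{lemma}
\begin{proof}
By Moser's theorem we may assume that the volume forms agree. Take $\dd r^2+\phi(r)^2\gamma_{\lambda(r)}$, where $\phi'$ and $\lambda$ are fixed functions of $\eps\log r$. Let $\phi'$ decrease from $b_0$ to $b_1$, and let $\lambda$ vary only on a compact interval where $\phi''<0$.

Outside this interval $\Ric\ge0$. On it, with constants independent of $\eps$, the tensor $r^2\Ric$ has radial entry at least $c\eps-C\eps^2$, tangential block at least $c-C\eps$, and mixed entries $O(\eps)$. It is positive for small $\eps$.
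\end{proof}

From now on $q$ is a large absolute integer. Write $\Ric^F:=\Ric-q\Hess F/F$. For every $a>0$, this is the horizontal Ricci tensor of $g+a^2F^2g_{S^q}$.

\begin{lemma}\label{surg}
Let $(U,g)$ be a closed three-dimensional ball, and let $F>0$ satisfy $\Ric^F>0$. In $U\times S^q$, replace an interior $D^3\times S^q$ by $S^2\times D^{q+1}$. For all small $a$, the result has a metric with $\Ric\ge0$ which equals $g+a^2F^2g_{S^q}$ near the boundary.
\end{lemma}
\begin{proof}
Let $r$ be the distance from an interior point, and $\zeta$ a cut-off function equal to $1$ near it. Put
\[
\beta:=1-\tfrac1q,\qquad\mu:=1+\tfrac1q,\qquad H:=1+\delta\zeta r^{-\beta},\qquad V:=\mu^{-1}\log H .
\]
Replace $(g,F)$ by $(e^{2V}g,e^{-V/q}F)$. As in \eqref{ric}, $\Ric^F$ changes by
\[
-\Delta V\,g-\mu\,\dd V^2+O(|\dd V|)\ge\frac{-\Delta H-O(|\dd H|)}{\mu H}\,g .
\]
This is positive on a small ball independent of $\delta$. So for small $\delta$ we keep $\Ric^F>0$ everywhere.

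At $r=0$ the new pair is asymptotic to the cone $\dd s^2+b^2s^2g_{S^2}$, with $b=2/(q+1)$ and $F$ proportional to $s^{\beta/2}$. This model has $\Ric^F>0$ and is scale invariant. A cut-off at a small scale therefore makes the pair equal to it near $r=0$. After rescaling, equality holds for $s\le3$.

Replace $bs$ by $b\varphi(s)$, where $\varphi$ is a fixed convex function, constant for $s\le1$ and equal to $s$ for $s\ge2$. On $[1,2]$ the radial and tangential eigenvalues of $\Ric^F$ are at least $cq-C$ and $cq^2-Cq$, with absolute constants. Both are positive.

For small $a$, the vertical Ricci curvature is positive on the compact part $s\ge\frac12$. For $s\le\frac12$, continue $aF$ as an increasing concave function which reaches $0$ linearly with slope $1$. This closes the space with $S^2\times D^{q+1}$ and keeps $\Ric\ge0$.
\end{proof}

\subsection{A surgery with bounded loss of volume}
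\begin{proposition}\label{block}
For large $n$, put $m:=n-q-3$. Let $Y$ be obtained from $\R^n$ by replacing a suitable $D^3\times S^q\times S^m$ with $S^2\times D^{q+1}\times S^m$. Then $Y$ has a complete metric with $\Ric\ge0$ which outside a compact set is $\dd r^2+b^2r^2g_{S^{n-1}}$, where $1-C/n\le b<1$.
\end{proposition}
\begin{proof}
\textbf{A model independent of $n$.}
For $t\ge0$ put $F(t):=t+\sqrt{1+t}$ and $B(t):=\eps(1+t^2)^{-1/4}$. For small $a$, choose a smooth increasing concave function $F_a$ equal to $t$ near $0$ and to $aF$ for $t\ge\frac14$. Then $at\le F_a\le t$.

On $[0,\frac12]$ we have $B''\le-c\eps$. On $[\frac14,\infty)$ we have $tF'/F\ge c$ and $-F''/F\ge ct^{-5/2}$. So, for $q$ large and $\eps$ small, both absolute, and for all $\chi\in[0,1]$,
\begin{equation}\label{model}
-B''-q\frac{F_a'}{F_a}B'-3B'^2\ge\frac{cB}{1+t^2},\qquad
-q\frac{F_a''}{F_a}-j\chi(B''+B'^2)\ge\frac{c\chi B}{1+t^2}\quad(2\le j\le3).
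\end{equation}
Let $U$ be a fixed small ball around $(x,t)=(0,1)$ in the metric $e^{2B}|\dd x|^2+\dd t^2$, $x\in\R^2$. By \eqref{model}, on $U$ we have $\Ric^F>0$ and $\Delta_Fe^B<0$, where $\Delta_F:=\Delta+q\nabla\log F\cdot\nabla$.

There is a smooth $\Psi$ which equals $B$ near $\partial U$, is constant on a smaller ball $U'$, and satisfies $\Delta_Fe^\Psi\le0$. To obtain $e^\Psi$, add to $e^B$ a small cut-off multiple of $r^{-1/2}$, with $r$ the distance from the centre. Then compose with a non-decreasing concave function which is the identity up to a high level and is eventually constant.

Over $U$, warp $S^q$ by $aF$ and warp $S^m$ by a multiple $\rho$ of $e^{\eps'B/m}$ or of $e^{\eps'\Psi/m}$. The horizontal Ricci tensor is $\Ric^F+O(\eps')$, uniformly in $m$. The Ricci curvature along $S^m$ is
\[
(m-1)\rho^{-2}-\Delta_F(\rho^m)/(m\rho^m)\ge0 .
\]
Fix $\eps'$ and then $a$, both small and absolute. Then both metrics have $\Ric\ge0$, and Lemma \ref{surg} applies on $U'$. For the second metric, the factor $S^m$ splits off over $U'$, so we can perform the surgery there.

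It remains to find a rescaled copy of the first metric inside a suitable metric on $\R^n$.

\smallskip\noindent\textbf{The ambient metric.}
Put $p:=m+1$, and let $\sigma>0$ be small depending on $n$. On $S^{n-1}$ consider
\[
\gamma_\lambda:=\dd t^2+\cos^2t\,g_{S^p}+f_\lambda^2g_{S^q},\qquad f_\lambda:=\sigma\varphi_\lambda(\sin t/\sigma),\qquad\varphi_\lambda(s):=(1-\lambda)s+\lambda F_a(s).
\]
The Ricci curvature is $p-qf_\lambda''/f_\lambda\ge p$ along $\partial_t$, and at least $p$ along $S^p$. Along $S^q$ it is at least
\[
\frac{1-f_\lambda'^2}{f_\lambda^2}+p\,\frac{s\varphi_\lambda'(s)}{\varphi_\lambda(s)},\qquad s=\frac{\sin t}\sigma .
\]
Since $1-s\varphi_\lambda'/\varphi_\lambda\le1-f_\lambda'^2$, this is at least $p$ where $\sin t\le p^{-1/2}$. Elsewhere it is at least $p-1$ for small $\sigma$. Also $a\sin t\le f_1\le f_\lambda\le\sin t$.

Hence, rescaling lengths by factors in $[1-C/n,1]$, we can give the $\gamma_\lambda$ equal volumes and $\Ric\ge n-2$. We rescale $\gamma_1$ by a factor independent of $\sigma$.

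We now build a metric on $\R^n$ from the inside out, using the slopes $1-j/n$, $j=1,\dots,4$. Start from a round cone with smoothed tip. Pass to a cone over $\gamma_1$ by Lemma \ref{slow}. Insert an annulus over $\gamma_1$ with a strictly concave warping function independent of $\sigma$. Finally return to a round cone by Lemma \ref{slow}. The result has $\Ric\ge0$ and the required form at infinity.

\smallskip\noindent\textbf{Inserting the model.}
On part of the annulus the metric is
\[
\psi(x_1)^2\big(\dd x_1^2+\cos^2t\,(\dd x_2^2+\sin^2x_2\,g_{S^m})+\dd t^2+f_1^2g_{S^q}\big),
\]
with $x=(x_1,x_2)$ in a disc. There $\Ric\ge c_ng-q(f_1''/f_1)\dd t^2$. Here and below, constants are independent of $\sigma$.

Let $\chi(x)$ be the eighth power of a cut-off function equal to $1$ near the centre of the disc. Then $|\dd\chi|+|\nabla^2\chi|\le C_n\chi^{3/4}$. Let $B_\sigma$ be $B(t/\sigma)$, cut off on $[\frac12,1]$. Multiply the $x$-block of the metric by $e^{2\chi B_\sigma}$, and the $S^m$-block by $e^{2\eps'\chi B_\sigma/m}$.

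Put $\tau:=(\sigma^2+t^2)^{1/2}$, and suppose that $\tau$ is small. The new terms of the Ricci tensor which contain $B_\sigma''$, $B_\sigma'^2$ or $B_\sigma'f_1'/f_1$ are diagonal. Up to the factor $\psi^{-2}$, they are as follows.
\begin{itemize}
\item[-] On the $x$-block: $-\chi(B_\sigma''+qB_\sigma'f_1'/f_1)-(2+\eps')\chi^2B_\sigma'^2$. On $S^m$: $\eps'/m$ times this.
\item[-] Along $\partial_t$: $-(2+\eps')\chi B_\sigma''-(2+\eps'^2/m)\chi^2B_\sigma'^2$.
\item[-] On $S^q$: $-(2+\eps')\chi B_\sigma'f_1'/f_1$.
\end{itemize}
By the estimates giving \eqref{model}, these terms and the old Ricci tensor add up to at least $c_n(1+\chi B_\sigma/\tau^2)$. All the other new terms are bounded by
\[
C_n\chi^{3/4}B_\sigma/\tau\le C_n\tau^{1/2}(1+\chi B_\sigma/\tau^2).
\]
So the Ricci curvature stays positive where $\tau$ is below a constant depending on $n$. Elsewhere the perturbation tends to $0$ in $C^2$ as $\sigma\to0$, and positivity persists there too.

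Rescale by $(\sigma\psi)^{-1}$ at the centre of the disc, and let $\sigma\to0$. On a neighbourhood of $U$, the base metric and the radius of $S^q$ converge smoothly to those of the model. Up to a constant, the logarithm of the radius of $S^m$ converges to $\eps'B/m$. The model has positive Ricci curvature even without the term $(m-1)\rho^{-2}$. So, for small $\sigma$, a cut-off makes the metric equal to the model over $U$ and keeps $\Ric\ge0$.
\end{proof}

\subsection{Gluing into a torus}
\begin{proof}[Proof of Theorem \ref{sharp}]
Let $n:=\lceil2\log_2N\rceil$ and $k:=N-n$.

We choose a flat $n$-torus by Rogers' argument. Take a maximal lattice $\Lambda\supset\mathbb Z^n$ with no non-zero vector shorter than $1$. Every point of $\frac12\Lambda$ is within distance $1$ of $\Lambda$, so the covering radius $\rho$ satisfies $\rho\le\rho/2+1$. After scaling, we get a flat torus $(T^n,g_0)$ with injectivity radius greater than $3$ and diameter at most $14$.

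Let $r$ be the distance from a point, and let $b$ be as in Proposition \ref{block}. Put $w_0:=(n-2)(1-b)\le C$. Choose a non-increasing function $w(r)$ equal to $w_0$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, with $|w'|\le3w_0$. Put
\[
v(r):=48w_0\,\frac{\zeta(r)}{1+r^{n/2}} .
\]
Here $\zeta$ is a fixed cut-off function which vanishes near $0$ and for $r\ge3$, is non-decreasing on $[0,\frac12]$, and equals $1$ on $[\frac12,2]$.

Define $V,W\ge0$ by $V'=-rv$, $W'=-w/r$ and $V=W=0$ for $r\ge3$. Use them in \eqref{ric}, with fibre a flat $k$-torus of diameter $1$. The radial entry of \eqref{ric}, multiplied by $n-2$, is
\[
(n-1)\frac{w'}r+nv+rv'-wv-\Big(1+\frac{n-2}k\Big)r^2v^2,
\]
and the tangential entries are no smaller. For $r\le2$ and large $n$, this is at least $(n-1)w'/r+nv/4\ge0$. For $r\ge2$ it is at least $-C2^{-n/2}$. By \eqref{vert}, the vertical curvature is at least $-Cn/k$. Hence $\Ric\ge-C\log N/N$. The diameter is at most $C$, since $\int_0^3e^{(V+W)/(n-2)}\dd r\le C$.

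Near $r=0$ the function $V$ is constant, and the metric is the product of the flat $k$-torus with the round cone of slope $b$. Replace the tip of this cone by a small copy of a compact part of $Y$. We obtain a smooth closed manifold $M=M_0\times T^k$ with the same curvature and diameter bounds.

Topologically, $M_0$ arises from $T^n$ in two steps. First one removes a neighbourhood of a copy of $S^q\times S^m$, which has codimension three and lies in a ball. This keeps $\pi_1$ and raises $b_2$ by one. Then one attaches $S^2\times D^{q+1}\times S^m$, which adds only cells of dimension at least $q+1$. Therefore $\pi_1(M)=\mathbb Z^N$ and $b_2(M)=\binom N2+1$.
\end{proof}

\end{document}
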